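\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}} \def\ZZ{\mathbb{Z}}
\def\cF{\mathcal{F}} \def\cW{\mathcal{W}}
\def\cc{\mathbf{c}} \def\vep{\varepsilon}
\def\ext{\mathrm{ext}} \def\bx{\mathrm{box}}

\title[Murphy elements and calibrated representations]{Murphy elements and the calibrated representations of two boundary Temperley-Lieb algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The two boundary Temperley-Lieb algebra $TL_k$ is a quotient of the affine Hecke algebra $H_k$ of type $C_k$. Daugherty and Ram showed that the irreducible calibrated $H_k$-modules which descend to $TL_k$ are described by configurations of boxes with two rows. We give a short proof. Two identities in $H_k$ allow the Temperley-Lieb relations to be exchanged for the relations $e_i(W_iW_{i+1}-t^i)=0$ in the Murphy elements $W_i$, and these can be read directly from the weights of a module. The proof removes a hypothesis on the parameters. It also corrects the original statement: for an explicit family of one-dimensional modules, the two rows do not form a skew shape.
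\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{DR1}, Daugherty and Ram indexed the irreducible calibrated representations of the affine Hecke algebra $H_k$ of type C by configurations of boxes. In \cite{DR2} they determined which of these are representations of the two boundary Temperley-Lieb algebra $TL_k$, the quotient of $H_k$ that governs spin chains with two integrable boundaries \cite{GN}. Their answer, \cite[Theorem 4.3]{DR2}, is that the configuration must have two rows of $k$ boxes, interchanged by a $180^\circ$ rotation. To prove it they expand five kinds of idempotents in terms of intertwiners, find when each expansion kills a weight vector, inspect the local regions of rank two, and then argue by induction on $k$ over the ways of adding a pair of boxes. The purpose of this paper is to give a proof that needs none of these steps.

Section 2 fixes notation for $H_k$ and its Murphy elements $W_1,\ldots,W_k$. In Section 3 we compare the defining relations of $TL_k$ with the elements
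$$Q_i=e_i(W_iW_{i+1}-t^i),\qquad\hbox{where}\quad e_i=T_i-t^{\frac12}.$$
Two identities (Proposition \ref{identities}) show that an $H_k$-module on which $W_2^2-1$ is invertible is a $TL_k$-module exactly when all the $Q_i$ act by zero (Theorem \ref{criterion}).

Section 4 contains the classification (Theorem \ref{main}). A basis vector of a calibrated module is a filling of the boxes, in which the entry $i$ lies on some diagonal $x_i$. It is killed by $Q_i$ when
$$x_{i+1}=x_i+1\qquad\hbox{or}\qquad x_i+x_{i+1}=i.$$
In a configuration with two rows, these equations express that $i$ and $i+1$ are in the same row or in different rows. Conversely, when they hold, the lexicographically largest weight displays the two rows. From \cite{DR1} we use only standard braid relations and the construction of the modules that the theorem is about. No result of \cite{DR2} is used.

Our statement differs from the original in two respects. First, the hypothesis $r_2>r_1+1$ on the parameters is not needed. Second, \cite[Theorem 4.3]{DR2} asserts that the two rows form a \emph{skew} shape, so that the lower row never extends to the right of the upper row. This is not always true. Proposition \ref{skew} proves it outside an explicit family of one-dimensional modules and shows that it fails for every member of that family. Theorem \ref{main} and Proposition \ref{skew} together give the original assertion in every case in which it holds. (Our references to \cite{DR1,DR2} are to the arXiv texts, and for \cite{DR2} to that of September 2020. We have not compared the journal versions.)

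Several of the ingredients have a history. The formulas \eqref{boundarymove} and \eqref{bulkmove} below are diagram moves from \cite[\S3.3]{DR2}, written in $H_k$ with their error terms retained. The vanishing of $Q_i$ in $TL_k$ follows quickly from those moves and is close to the computations with Murphy elements in \cite{GN, HMR}. The simplification comes from using this vanishing, with its converse, as the test for descending to $TL_k$. The argument in Section 4 that moves equal coordinates of a weight toward each other is a standard one for calibrated modules (see \cite{Ra}). More recently, Bowman, Daugherty, De Visscher, Muth and Poulain d'Andecy \cite{BDDMP} have described the calibrated $TL_k$-modules at generic parameters by two row tableaux, and have presented the symplectic blob algebra as a quotient of an orientifold quiver Hecke algebra using the residue sequences of tableaux. Theorem \ref{criterion} is related in spirit to that presentation, but is proved entirely within $H_k$.

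\section{The two boundary Hecke algebra $H_k$}

This section recalls the generators of $H_k$ and records two formulas for products of consecutive Murphy elements.

\subsection{Generators and relations}

Let $k\ge2$ and $q,q_0,q_k\in\CC^\times$. Put $t=q^2$ and $q_1=\cdots=q_{k-1}=q$. (In \cite{DR1,DR2} the parameters $q,q_0,q_k$ are written $t^{\frac12},t_0^{\frac12},t_k^{\frac12}$.) The algebra $H_k$ has generators $T_0,\ldots,T_k$ and relations
\begin{gather*}
(T_i-q_i)(T_i+q_i^{-1})=0,\qquad T_iT_j=T_jT_i\quad\hbox{if $|i-j|>1$,}\\
T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}\quad\hbox{for $1\le i\le k-2$,}\\
T_0T_1T_0T_1=T_1T_0T_1T_0,\qquad T_kT_{k-1}T_kT_{k-1}=T_{k-1}T_kT_{k-1}T_k.
\end{gather*}
The extended algebra is $H_k^\ext=H_k\otimes\CC[W_0^{\pm1}]$. With $e_i=T_i-q_i$, the quadratic relations give
\begin{equation}\label{quadratic}
T_i^{\pm1}=e_i+q_i^{\pm1},\qquad e_iT_i=-q_i^{-1}e_i,\qquad e_i^2=-(q_i+q_i^{-1})e_i.
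\end{equation}

\subsection{The Murphy elements}

Define
$$X=T_1^{-1}\cdots T_{k-1}^{-1}T_kT_{k-1}\cdots T_1,\qquad W_1=XT_0,\qquad W_{i+1}=T_iW_iT_i\quad(1\le i<k).$$
The following consequences of the braid relations are in \cite[Theorem 2.1]{DR1}. The $W_j$ commute with each other, $T_i$ commutes with $W_j$ for $1\le i<k$ and $j\ne i,i+1$, the element $X$ commutes with $T_2,\ldots,T_{k-1}$, and $T_0$ commutes with $T_1XT_1^{-1}$. Hence
\begin{equation}\label{W1W2}
\begin{aligned}
W_1W_2&=XT_0\,(T_1XT_1^{-1})\,T_1T_0T_1\\
&=XT_1XT_1^{-1}\,T_0T_1T_0T_1=(XT_1X)(T_0T_1T_0),
\end{aligned}
\end{equation}
and, for $1\le i\le k-2$,
\begin{equation}\label{WiWi}
W_{i+1}W_{i+2}=T_i\,W_iW_{i+2}\,T_i=T_iT_{i+1}\,W_iW_{i+1}\,T_{i+1}T_i.
\end{equation}

\section{The two boundary Temperley-Lieb algebra $TL_k$}

In this section we rewrite the relations of $TL_k$ in terms of the Murphy elements. All of the algebra needed for the classification is done here.

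\subsection{The elements $F_i$}

Let
\begin{align*}
F_0&=e_1e_0e_1-(q_0q^{-1}+q_0^{-1}q)e_1,\\
F_k&=e_{k-1}e_ke_{k-1}-(q_kq^{-1}+q_k^{-1}q)e_{k-1},\\
F_i&=e_{i+1}e_ie_{i+1}-e_{i+1}=e_ie_{i+1}e_i-e_i\qquad\hbox{for $1\le i\le k-2$,}
\end{align*}
where the last equality is the braid relation for $T_i$ and $T_{i+1}$. The \emph{two boundary Temperley-Lieb algebra} $TL_k$ is the quotient of $H_k$ by the ideal that these elements generate, and $TL_k^\ext=TL_k\otimes\CC[W_0^{\pm1}]$. This is the definition of \cite{GN}, normalized as in \cite{BDDMP}. Remark \ref{idempotents} compares it with the definition by idempotents in \cite{DR2}.

The half twist $\Delta=(T_{k-1}\cdots T_1)(T_{k-1}\cdots T_2)\cdots(T_{k-1})$ satisfies $\Delta T_1\Delta^{-1}=T_{k-1}$. Also $\Delta X\Delta^{-1}=T_k$, since every bracket after the first commutes with $X$. So $F_k$ may be replaced by $F_X=\Delta^{-1}F_k\Delta$. By \eqref{quadratic},
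\begin{equation}\label{F0FX}
F_0=e_1T_0e_1+q(q_0-q_0^{-1})e_1\qquad\hbox{and}\qquad F_X=e_1Xe_1+q(q_k-q_k^{-1})e_1.
\end{equation}

\subsection{The elements $Q_i$}

For $1\le i\le k-1$ define
$$Q_i=e_i(W_iW_{i+1}-t^i).$$

\begin{prop}\label{identities}
In $H_k$,
\begin{align}
Q_1&=(F_XW_1T_1+qF_0)\,T_0,\qquad\hbox{and}\label{Q1}\\
Q_{i+1}T_i^{-1}T_{i+1}^{-1}&=T_iT_{i+1}Q_i+t^i(1-t)F_i\qquad\hbox{for $1\le i\le k-2$.}\label{Qi}
\end{align}
\end{prop}

\begin{proof}
Substituting $T_1=e_1+q$, and using \eqref{F0FX} and the quadratic relations for $T_0$ and $X$, gives
\begin{equation}\label{boundarymove}
e_1T_0T_1T_0=F_0T_0+qe_1\qquad\hbox{and}\qquad e_1XT_1X=F_XX+qe_1.
\end{equation}
Thus, by \eqref{W1W2},
$$e_1W_1W_2=(F_XX+qe_1)T_0T_1T_0=F_XW_1T_1T_0+qF_0T_0+te_1,$$
which is \eqref{Q1}. Next, by \eqref{WiWi} and the braid relation $e_{i+1}T_iT_{i+1}=T_iT_{i+1}e_i$,
$$Q_{i+1}T_i^{-1}T_{i+1}^{-1}=T_iT_{i+1}Q_i+t^i\big(e_{i+1}T_iT_{i+1}-t\,e_{i+1}T_i^{-1}T_{i+1}^{-1}\big).$$
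The term in parentheses is $(1-t)F_i$, because
\begin{equation}\label{bulkmove}
e_{i+1}T_i^{\pm1}T_{i+1}^{\pm1}=e_{i+1}(e_i+q^{\pm1})(e_{i+1}+q^{\pm1})=F_i+q^{\pm1}e_{i+1}e_i.
\end{equation}
This proves \eqref{Qi}.
\end{proof}

\begin{thm}\label{criterion}
Assume $t\ne1$, and let $M$ be an $H_k$-module on which $W_2^2-1$ is invertible. Then $M$ is a $TL_k$-module if and only if $Q_1,\ldots,Q_{k-1}$ act on $M$ by zero.
\end{thm}

\begin{proof}
All equalities in this proof are between operators on $M$. If $M$ is a $TL_k$-module, then $Q_1=0$ by \eqref{Q1}, and $Q_2,\ldots,Q_{k-1}$ vanish in turn by \eqref{Qi}.

Conversely, suppose that every $Q_i$ is zero. Then \eqref{Qi} gives $F_1=\cdots=F_{k-2}=0$, and \eqref{Q1} gives $F_XW_1T_1=-qF_0$. Both $F_0$ and $F_X$ have $e_1$ as a right factor, so right multiplication by $T_1$ scales them by $-q^{-1}$. Therefore
$$F_XW_1=-qF_0T_1^{-1}=tF_0\qquad\hbox{and}\qquad F_XW_2=F_XT_1W_1T_1=F_0.$$
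Since $Q_1=0$, the same right factor $e_1$ gives
$$tF_X=F_XW_1W_2=tF_0W_2=tF_XW_2^2.$$
As $W_2^2-1$ is invertible, $F_X=0$, and then $F_0=F_XW_2=0$.
\end{proof}

\begin{remark}\label{idempotents}
Let $\chi$ be a character of one of the finite Hecke algebras $\langle T_i,T_{i+1}\rangle$ (with $1\le i\le k-2$), $\langle T_0,T_1\rangle$ or $\langle X,T_1\rangle$, taking the value $-q^{-1}$ on those of $T_1,\ldots,T_{k-1}$ that occur. Let $\{T_u\}$ be the standard basis of that algebra. The idempotent of $\chi$ is $p_\chi=N_\chi^{-1}\sum_u\chi(T_u)T_u$, and it exists when $N_\chi=\sum_u\chi(T_u)^2$ is nonzero. In \cite{DR2} the quotient is introduced by setting $p_\chi=0$ in the first case, and by equating the two orthogonal idempotents $p_\chi$ in each of the other cases, which kills both of them.

Whenever these idempotents exist, this is our quotient. Indeed, \eqref{boundarymove} and its mirror image give $F_0T_0=T_0F_0$, and $T_1$ acts on either side of $F_0$ by $-q^{-1}$. Splitting $F_0$ into eigenvectors for $T_0$ gives $F_0=\sum_\chi\chi(F_0)p_\chi$. With $y=\chi(T_0)$, the coefficient $\chi(F_0)=(q+q^{-1})(yq^{-1}+y^{-1}q)$ is nonzero because $N_\chi=(1+y^2)(1+q^{-2})(1+y^2q^{-2})$ is nonzero. So $F_0$ generates the same ideal as the two idempotents. The same argument applies to $F_X$. Finally, $F_i=-q^3N_\chi\,p_\chi$ for the character $\chi$ of $\langle T_i,T_{i+1}\rangle$.
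\end{remark}

\section{Calibrated representations of $H_k^\ext$ and $TL_k^\ext$}

We first recall the calibrated $H_k^\ext$-modules and their configurations of boxes, and then apply Theorem \ref{criterion} to them. From now on the parameters satisfy the standing assumptions of \cite[Theorem 3.3]{DR1}: $q$ is not a root of unity,
$$q_0q_k,\ -q_0^{-1}q_k\notin\{\pm1,\pm q^{\pm1},\pm q^{\pm2}\},\qquad\hbox{and}\qquad q_0q_k\ne(-q_0^{-1}q_k)^{\pm1}.$$
Fix $r_1,r_2$ with $t^{r_1}=q_0^{-1}q_k$ and $t^{r_2}=-q_0q_k$, and call $\pm r_1,\pm r_2$ the \emph{marked} numbers. By the assumptions, none of $0$, $\frac12$, $1$ is marked.

\subsection{The modules $H_k^{(z,\cc,J)}$}

Let $\cW_0$ be the group of signed permutations of $\{\pm1,\ldots,\pm k\}$, with simple reflections $s_0,\ldots,s_{k-1}$. Let $\cc=(c_1,\ldots,c_k)$ lie in $\ZZ^k$ or $(\ZZ+\frac12)^k$, with $0\le c_1\le\cdots\le c_k$. Put $c_{-i}=-c_i$ and $\vep_{-i}=-\vep_i$. The positive roots are the $\vep_j$ with $j>0$ and the $\vep_j-\vep_i$ with $0<|i|<j$. Define sets of positive roots by
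\begin{align*}
R(w)&=\{\vep_j\mid w(j)<0\}\cup\{\vep_j-\vep_i\mid w(j)<w(i)\}\qquad\hbox{for $w\in\cW_0$,}\\
Z(\cc)&=\{\vep_j\mid c_j=0\}\cup\{\vep_j-\vep_i\mid c_j=c_i\},\\
P(\cc)&=\{\vep_j\mid c_j\hbox{ is marked}\}\cup\{\vep_j-\vep_i\mid c_j-c_i=\pm1\}.
\end{align*}
For $J\subseteq P(\cc)$ let
$$\cF^{(\cc,J)}=\{w\in\cW_0\mid R(w)\cap Z(\cc)=\emptyset,\ R(w)\cap P(\cc)=J\},$$
and assume that this set is nonempty. The \emph{weight} of $w\in\cF^{(\cc,J)}$ is $x=w\cc$, with coordinates $x_a=c_{w^{-1}(a)}$, so that $x_{-a}=-x_a$. The pair $(\cc,J)$ is a \emph{skew local region} if every weight satisfies
\begin{equation}\label{skewconds}
x_1\ne0,\quad x_2\ne0,\quad x_1\ne-x_2,\qquad x_i\ne x_{i+1},\quad x_i\ne x_{i+2}\quad\hbox{for $i\ge 1$.}
\end{equation}
The sets $R(s_iw)$ and $R(w)$ differ in a single root, which up to sign is $\vep_{w^{-1}(i+1)}-\vep_{w^{-1}(i)}$ if $i>0$ and $\vep_{w^{-1}(1)}$ if $i=0$. So new weights can be made from a weight $x$ by two moves:
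\begin{enumerate}[\quad(M1)]
\item exchange $x_i$ and $x_{i+1}$, if $i\ge1$ and $|x_{i+1}-x_i|\ge2$;
\item change the sign of $x_1$, if $x_1$ is nonzero and not marked.
\end{enumerate}

For a skew local region $(\cc,J)$ and $z\in\CC^\times$, \cite[Theorem 3.3]{DR1} constructs an irreducible $H_k^\ext$-module $H_k^{(z,\cc,J)}$ with basis $\{v_w\mid w\in\cF^{(\cc,J)}\}$. The element $W_0$ acts by $z$. With $x=w\cc$ and $v_u=0$ for $u\notin\cF^{(\cc,J)}$, we have $W_jv_w=-t^{x_j}v_w$ for $1\le j\le k$ and
$$T_iv_w=\alpha\,v_w+\sqrt{-(\alpha-q)(\alpha+q^{-1})}\ v_{s_iw},\qquad\hbox{where}\quad\alpha=\frac{q-q^{-1}}{1-t^{x_i-x_{i+1}}},$$
for $1\le i<k$. We will not need the formula for $T_0$. Since $e_iv_w=0$ exactly when $\alpha=q$,
\begin{equation}\label{ekills}
e_iv_w=0\qquad\hbox{if and only if}\qquad x_{i+1}=x_i+1.
\end{equation}

\subsection{Configurations with two rows}

Number the NW to SE diagonals of a square grid consecutively, increasing toward the northeast. The \emph{configuration} $\kappa$ of $(\cc,J)$ consists of boxes $\bx_{\pm1},\ldots,\bx_{\pm k}$ in the grid, subject to the following rules.
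\begin{enumerate}[\quad($\kappa$1)]
\item The box $\bx_i$ is on diagonal $c_i$.
\item If $i<j$ and $c_i=c_j$, then $\bx_i$ is in a higher row than $\bx_j$.
\item If $c_j=c_i+1$ and $j\ne-i$, then $\bx_j$ is in a higher row than $\bx_i$ if and only if $\vep_j-\vep_i\in J$.
\item Each marked diagonal carries a marking. For $i>0$ with $c_i$ marked, $\bx_i$ is NW of the marking if and only if $\vep_i\in J$. The markings on opposite diagonals are placed symmetrically.
\end{enumerate}
Here ``higher'' always means strictly higher. These rules prescribe only relative positions. We say that $\kappa$ is a \emph{two row shape} if its boxes can be placed so as to form two strips of $k$ adjacent boxes, in consecutive rows, which are interchanged by a $180^\circ$ rotation. By ($\kappa$1) and ($\kappa$2), the rotation then takes $\bx_i$ to $\bx_{-i}$. The shape is \emph{skew} if the placement can be chosen so that the lower row does not extend to the right of the upper row. Equivalently, the upper row ends on a diagonal of larger number than the lower row does.

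Given $w\in\cF^{(\cc,J)}$ with weight $x$, write the entry $w(i)$ in $\bx_i$. Rule ($\kappa$1) says that the entry $a$ is on diagonal $x_a$. By the definition of $\cF^{(\cc,J)}$, rules ($\kappa$2) and ($\kappa$3) together say exactly that
\begin{equation}\label{D}\tag{D}
\begin{array}{c}
\hbox{if $x_a=x_b$, or if $x_a=x_b+1$ and $a\ne-b$, then}\\[2pt]
\hbox{$a$ is in a higher row than $b$ if and only if $a<b$.}
\end{array}
\end{equation}
Rule ($\kappa$4) says that a marking separates the negative entries on its diagonal from the positive ones. By \eqref{D} such markings can always be inserted. So a placement of the boxes is valid as soon as ($\kappa$1) and \eqref{D} hold for one $w\in\cF^{(\cc,J)}$, and then they hold for all $w\in\cF^{(\cc,J)}$.

\subsection{The classification}

\begin{thm}\label{main}
Let $(\cc,J)$ be a skew local region with $\cc\in\ZZ^k$ or $\cc\in(\ZZ+\frac12)^k$, let $\kappa$ be its configuration of boxes, and let $z\in\CC^\times$. The following are equivalent.
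\begin{enumerate}[\quad\rm(a)]
\item $H_k^{(z,\cc,J)}$ is a $TL_k^\ext$-module.
\item For every weight $x$ and every $1\le i<k$, either $x_{i+1}=x_i+1$ or $x_i+x_{i+1}=i$.
\item $\kappa$ is a two row shape.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: {\rm(a)} is equivalent to {\rm(b)}.}
The eigenvalues $t^{2x_2}-1$ of $W_2^2-1$ are nonzero by \eqref{skewconds}, so Theorem \ref{criterion} applies. Since
$$Q_iv_w=(t^{x_i+x_{i+1}}-t^i)\,e_iv_w,$$
the equivalence follows from \eqref{ekills}.

\smallskip\noindent
\emph{Step 2: {\rm(c)} implies {\rm(b)}.}
Fill the two rows using any $w\in\cF^{(\cc,J)}$. The entries $a$ and $-a$ are in different rows, so \eqref{D} shows that the entries increase along each row. If $i$ and $i+1$ are in the same row, then they are neighbors and $x_{i+1}=x_i+1$. Otherwise the row of $i$ contains $-(i+1)$, does not contain $-i$, and contains exactly one of $\pm j$ for each $0<j<i$. Thus $i$ is $i$ steps to the right of $-(i+1)$, and $x_i+x_{i+1}=x_i-x_{-(i+1)}=i$.

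\smallskip\noindent
\emph{Step 3: {\rm(b)} implies {\rm(c)}.}
Let $x=(x_1,\ldots,x_k)$ be the lexicographically largest weight. Call $x_j,\ldots,x_i$ a \emph{run} if each term is one more than the term before it. We claim that
\begin{equation}\label{drop}
\hbox{if $x_j,\ldots,x_i$ is a run and $x_{i+1}\ne x_i+1$, then $x_{i+1}<x_j$.}
\end{equation}
If $x_{i+1}\ge x_i+2$, then (M1) produces a larger weight. If $x_{i+1}=x_h$ with $j\le h\le i$, then (M1) moves $x_{i+1}$ to the left past those terms of the run that exceed it by at least $2$. This produces a weight with equal coordinates at distance one or two, contrary to \eqref{skewconds}. The claim follows.

Let $p,p+1,\ldots,p+n-1$ be the longest run beginning at $x_1$. If $n<k$, then (b) gives $x_{n+1}=1-p$, and \eqref{drop} gives $p\ge1$. The run beginning at $x_{n+1}$ must continue to $x_k$. For if it stopped at $x_m=m-n-p$ with $m<k$, then (b) would give $x_{m+1}=n+p>x_{n+1}$, contrary to \eqref{drop}. Hence
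\begin{equation}\label{normalform}
x=(\,\underbrace{p,\ p+1,\ \ldots,\ p+n-1}_{n},\ \underbrace{1-p,\ 2-p,\ \ldots,\ k-n-p}_{k-n}\,).
\end{equation}
If $x$ is a single run with $x_1<0$, we regard it instead as the case $n=0$, $p=1-x_1$ of \eqref{normalform}. Since $x_1\ne0$, we now have $p\ge\frac12$ in every case.

Put each entry $a$ on diagonal $x_a$, in two consecutive rows as follows:
\begin{equation}\label{rows}
\begin{array}{lll}
\hbox{upper row:}&-k,\ldots,-(n+1),\ 1,\ldots,n&\hbox{on diagonals $p+n-k,\ldots,p+n-1$,}\\[2pt]
\hbox{lower row:}&-n,\ldots,-1,\ n+1,\ldots,k&\hbox{on diagonals $1-p-n,\ldots,k-n-p$.}
\end{array}
\end{equation}
These are two strips of $k$ adjacent boxes, interchanged by a rotation. Condition \eqref{D} holds within each row because the entries increase. For $a$ in the upper row and $b$ in the lower row, \eqref{D} can fail only if $a>b$. In that case $a>0>b$, so $x_a\ge p$ and $x_b\le-p$. Then $x_a-x_b\ge1$, with equality only for $a=1$ and $b=-1$, and so \eqref{D} imposes no condition on this pair. Thus \eqref{rows} is a placement of $\kappa$.
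\end{proof}

\subsection{The two row shapes that are not skew}

It remains to decide when the lower row extends to the right of the upper row.

\begin{prop}\label{skew}
Let $r\in\frac12\ZZ$ be a positive marked number with $k\ge2r+1$. Then there is a skew local region whose only weight is
\begin{equation}\label{exception}
(-r,\ 1-r,\ \ldots,\ k-1-r),
\end{equation}
and its configuration is a two row shape that is not skew. Every other two row shape of a skew local region is skew.
\end{prop}

\begin{proof}
Let $x$ be the vector \eqref{exception}. Let $\cc$ list the $|x_i|$ in increasing order, take $w$ with $w\cc=x$ and $R(w)\cap Z(\cc)=\emptyset$, and let $J=R(w)\cap P(\cc)$. The vector $x$ is the case $n=0$, $p=r+1$ of \eqref{normalform}, so \eqref{rows} is a placement of the configuration. The last box of its upper row contains $-1$ and lies on the marked diagonal $r$. By ($\kappa$4), this box has a negative entry for every element of $\cF^{(\cc,J)}$. Entries increase along rows, so $\cF^{(\cc,J)}=\{w\}$. Since $r\ne\frac12,1$, the conditions \eqref{skewconds} hold.

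The entries $-1$ and $2r+1$ both lie on diagonal $r$. So in any placement with two rows, \eqref{D} puts $2r+1$ in the lower row, and then puts $2r+2,\ldots,k$ there too. No box lies on a diagonal beyond that of $k$, so the shape is not skew.

Now take any skew local region whose configuration is a two row shape that is not skew, and write its largest weight $x$ as in \eqref{normalform}. Since the placement \eqref{rows} is not skew,
$$k-n-p\ge p+n-1.$$
Suppose that $n\ge1$. The inequality forces $n<k$, so $p\ge1$ and the second run contains $p+n-2$ and $p+n-1$. Use (M1) to move $x_n=p+n-1$ to the right past $1-p,\ldots,p+n-3$. The resulting weight has consecutive coordinates $p+n-1$, $p+n-2$, $p+n-1$, contrary to \eqref{skewconds}. So $n=0$, and $x$ is \eqref{exception} with $r=p-1>0$ and $k\ge2r+1$. Finally, $r$ is marked, since otherwise (M2) would produce a larger weight.
\end{proof}

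\begin{example}
Let $k=4$, $r_1=\frac32$ and $r_2=\frac{11}2$, so that the hypotheses of \cite[Theorem 4.3]{DR2} hold. The assignment
$$T_0\mapsto q_0,\qquad T_1,T_2,T_3\mapsto q,\qquad T_4\mapsto-q_4^{-1}$$
is a one-dimensional representation of $H_4$. It kills $e_1$, $e_2$ and $e_3$, and is therefore a representation of $TL_4$. Its weight is $(-\frac32,-\frac12,\frac12,\frac32)$, and its filled configuration is
$$\begin{tikzpicture}[xscale=.7,yscale=-.7]
\foreach \x/\a in {0/-4,1/-3,2/-2,3/-1}{\draw (\x,0) rectangle ++(1,1); \node at (\x+.5,.5){\small$\a$};}
\foreach \x in {1,2,3,4}{\draw (\x,1) rectangle ++(1,1); \node at (\x+.5,1.5){\small$\x$};}
\filldraw[red] (1,1) circle (3pt) (4,1) circle (3pt);
\draw[densely dotted] (0,0)--(-.4,-.4) node[above left, inner sep=1pt]{\small$-\frac32$};
\draw[densely dotted] (5,2)--(5.4,2.4) node[below right, inner sep=1pt]{\small$\frac32$};
\end{tikzpicture}$$
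Step 3 of the proof in \cite{DR2} discards this shape by exhibiting a filling with $x_{k-2}=x_k$. That filling has a positive entry at the end of the upper row, which the marking on diagonal $\frac32$ forbids.
\end{example}

\end{document}
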